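\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\begin{center}
\textbf{\large Reconstructing the Full Neutrino Mass Matrix from Decay Rates\\
in the Higgs Triplet Model with Bilinear R-parity Violation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the supersymmetric model in which neutrinos obtain mass both from
bilinear R-parity violation and from a Higgs triplet. Its known collider test
of the solar angle is an approximate formula in the branching ratios of the
doubly charged scalar. We derive the exact sum rule behind this formula and
show that, once phases are allowed, the formula weakens to an inequality. The
missing information appears in the decays of the lightest neutralino and
chargino to a charged lepton and a triplet scalar, which we calculate. Suppose
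that these decays are open, that the soft coefficients are real, and that the
R-parity conserving ones are flavour universal and known. We prove that
eighteen two-body widths then fix, for generic complex couplings, all three
neutrino masses, all three angles and all three CP phases, up to a common sign
of the phases. No oscillation data are used.
\end{abstract}

\section{Introduction}

A Higgs triplet is one of the oldest proposed sources of Majorana neutrino
mass~\cite{SV}, and bilinear R-parity violation (BRpV) is
another~\cite{HS,Hirsch00}. Ma pointed out that the two fit together, because
the bilinear terms induce a naturally small vacuum expectation value (VEV) for
a TeV-scale triplet~\cite{Ma}. The neutrino mass matrix is then a multiple of
the triplet Yukawa matrix $h$ plus a matrix of rank one.

The collider test of this model was found by Aristiz\'abal Sierra, Hirsch,
Valle and Villanova del Moral~\cite{AHVV} and is reviewed in~\cite{HighQ}.
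They expressed the solar angle through square roots of the dilepton branching
ratios of the doubly charged scalar. Their formula takes $\theta_{13}=0$,
$\theta_{23}=\pi/4$, a small triplet contribution, and real couplings of one
sign. Since then $\sin\theta_{13}\simeq0.15$ has been measured~\cite{DayaBay},
and the first JUNO data gave $\sin^2\theta_{12}=0.3092\pm0.0087$~\cite{JUNO}.
These approximations are no longer adequate.

When the triplet is the only source of mass, its decays are known to probe the
mass ordering, the lightest mass and the Majorana
phases~\cite{CLP,GS,KRR,AAS,FP}. That argument needs $h$ to be proportional to
the mass matrix. Ren and Xing~\cite{RX} added a rank-one term, in the seesaw
model of~\cite{GZZ}, and found that its unknown phases can change the branching
ratios drastically. In BRpV without triplets, the decays of the lightest
supersymmetric particle (LSP) are correlated with the mixing
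angles~\cite{MRV,Porod,HP}; see~\cite{HKP} for complex couplings and~\cite{CM}
for a recent study of a wino LSP. To our knowledge the inverse problem has not
been solved when both contributions are present.

Here we solve it. We first obtain the relation between $h$ and the oscillation
parameters without any of the four approximations, and determine what remains
of it when only the moduli $|h_{ij}|$ are measured. We then calculate three
further decay modes, in which the entries of $h$ interfere at tree level. Our
main result is that adding these modes generically determines $h$, all BRpV
parameters, and hence the whole neutrino mass matrix, up to complex
conjugation. Tree-level widths are CP even, so this last ambiguity cannot be
removed by any of them.

The result places no condition on the size of the couplings. It therefore
applies equally to the small or hierarchical $h$ required by the limits on
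$\mu\to3e$ and $\mu\to e\gamma$~\cite{Swartz}. It does require the lightest
triplet scalars to lie below the LSP.

The plan of the paper is the following. Sec.~\ref{sec:model} defines the model
and collects the mixings we need. Sec.~\ref{sec:nu} contains the exact sum
rule, Sec.~\ref{sec:acc} the decay rates, and Sec.~\ref{sec:rec} their
inversion. We conclude in Sec.~\ref{sec:sum}.

\section{Model}
\label{sec:model}

\subsection{Superpotential and scalar mixing}

The fields are those of the minimal supersymmetric standard model together
with two triplets $\Delta_u$ and $\Delta_d$ of opposite hypercharge. Apart from
the usual Yukawa terms, the superpotential is
\begin{align}
W={}&(\epsilon_i\nu_i-\mu H_d^0)H_u^0-(\epsilon_ie_i-\mu H_d^-)H_u^+
\nonumber\\
&+h_{ij}\big(\nu_i\nu_j\Delta_u^0+\sqrt2\,\nu_ie_j\Delta_u^+
+e_ie_j\Delta_u^{++}\big)\nonumber\\
&+\mu_\Delta\big(\Delta_u^0\Delta_d^0+\Delta_u^+\Delta_d^-
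+\Delta_u^{++}\Delta_d^{--}\big).
\end{align}
The soft potential contains scalar masses and a copy of each term of $W$. The
copies of the $\epsilon_i$, $h_{ij}$ and $\mu_\Delta$ terms are multiplied by
$B_i$, $A$ and $B_\Delta$, respectively.

The symmetric matrix $h$ and the vector $\epsilon$ are complex and arbitrary.
We take $\mu$, $\mu_\Delta$, the gaugino masses and the soft coefficients to be
real, and $A$ and the slepton mass $M_L$ to be flavour universal. The $B_i$
depend on flavour, as in~\cite{AHVV}. We work at tree level and at leading
order in $\epsilon_i/\mu$. Flavour is defined by the charged lepton mass
eigenstates, whose Yukawa couplings are otherwise neglected. The word ``exact''
is always meant within this framework.

Let the doublet and sneutrino VEVs be $v_u/\sqrt2$, $v_d/\sqrt2$ and
$v_i/\sqrt2$, and let $v=(v_1,v_2,v_3)^T$. With
$D=\frac18(g^2+g'^2)(v_d^2-v_u^2)$ and $m_{\tilde\nu}^2=M_L^2+D$, the sneutrino
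tadpole equation reads
\begin{equation}
m_{\tilde\nu}^2\,v_i^*=(\mu v_d-B_iv_u)\,\epsilon_i .
\label{tadpole}
\end{equation}
The part of the potential linear in the neutral triplets is
\begin{equation}
(A\Delta_u^0+\mu_\Delta\Delta_d^{0*})\,h_{ij}\tilde\nu_i\tilde\nu_j
+2\epsilon_i^*h_{ij}\tilde\nu_jH_u^{0*}\Delta_u^0+\text{c.c.}
\label{lin}
\end{equation}
Minimization gives the complex form of the VEV found in~\cite{AHVV},
\begin{equation}
\kappa_\Delta\equiv2\langle\Delta_u^0\rangle
=\frac{\big[(B_\Delta\mu_\Delta^2-A\,m_d^2)\,v^Thv
-2v_um_d^2\,\epsilon^\dagger hv\big]^*}{m_u^2m_d^2-B_\Delta^2\mu_\Delta^2},
\label{vev}
\end{equation}
where $m_{u,d}^2=\mu_\Delta^2+M_{\Delta_{u,d}}^2\mp2D$.

For each charge $q=0,1,2$, a real mass matrix mixes $\Delta_u$ with
$\Delta_d^*$. We call its lighter eigenstate $S^0$, $S^+$ or $S^{++}$, and write
$\Delta_u\supset c_qS$ and $\Delta_d^*\supset s_qS$. Inserting VEVs in
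eq.~(\ref{lin}) and in its charged counterpart produces the mass terms
$\sqrt2(J_0)_i\tilde\nu_iS^0+(J_1)_i\tilde e_iS^++\text{c.c.}$, with
\begin{equation}
J_q=(c_qA+s_q\mu_\Delta)\,hv+c_qv_u\,h\epsilon^* .
\end{equation}
The sleptons therefore contain the admixtures
\begin{equation}
\tilde\nu^*\supset\frac{\sqrt2\,J_0}{m_{S^0}^2-m_{\tilde\nu}^2}\,S^0,
\qquad
\tilde e^*\supset\frac{J_1}{m_{S^+}^2-m_{\tilde e}^2}\,S^+ .
\label{smix}
\end{equation}

\subsection{Fermion mixing}

The mass terms that connect the leptons to heavy fermions are
\begin{align}
-\mathcal L\supset{}&\nu_i\Big[\tfrac12v_i^*(g\tilde W^3-g'\tilde B)
+\epsilon_i\tilde H_u^0\Big]
+e_i\Big[\tfrac{g}{\sqrt2}v_i^*\tilde W^+-\epsilon_i\tilde H_u^+\Big]
\nonumber\\
&+\tilde\Delta_u^+\big[(hv)_ie_i+\mu_\Delta\tilde\Delta_d^-\big]+\text{h.c.}
\label{fmass}
\end{align}
Let the lightest neutralino $\chi^0$ have real components $N_1,\dots,N_4$ along
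$(\tilde B,\tilde W^3,\tilde H_d^0,\tilde H_u^0)$. Let the lightest chargino
have real components $\mathcal U_{1,2}$ along $(\tilde W^-,\tilde H_d^-)$ and
$\mathcal V_{1,2}$ along $(\tilde W^+,\tilde H_u^+)$. Their masses may have
either sign. First-order perturbation theory in eq.~(\ref{fmass}) gives
\begin{equation}
\nu_i\supset\theta_i^0\chi^0,\qquad e_i\supset\theta_i^-\chi^-,\qquad
\tilde\Delta_d^-\supset-\frac{(hv)_i}{\mu_\Delta}\,e_i ,
\label{fmix}
\end{equation}
where
\begin{equation}
\theta^0=\frac{\frac12(gN_2-g'N_1)\,v+N_4\,\epsilon^*}{m_{\chi^0}},\qquad
\theta^-=\frac{g\mathcal V_1v/\sqrt2-\mathcal V_2\,\epsilon^*}{m_{\chi^\pm}} .
\end{equation}

Neutrino masses arise at second order~\cite{Hirsch00,AHVV}:
\begin{equation}
M_\nu=\kappa_\Delta h+\kappa_\chi\Lambda\Lambda^T,\qquad
\Lambda_i=\mu v_i^*+v_d\epsilon_i,\qquad
\kappa_\chi=\frac{M_1g^2+M_2g'^2}{4\det\mathcal M_{\chi^0}} ,
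\label{mnu}
\end{equation}
with $\mathcal M_{\chi^0}$ the usual $4\times4$ neutralino mass matrix.

\section{Phenomenology}

\subsection{Neutrino masses and mixing angles}
\label{sec:nu}

In this subsection we use only the form of eq.~(\ref{mnu}), and treat
$\kappa_\Delta\ne0$ and $\Lambda$ as free. Choose the lepton phases so that
\begin{equation}
U^TM_\nu U=\mathrm{diag}(\tilde m_1,\tilde m_2,\tilde m_3),
\end{equation}
with $U(\theta_{12},\theta_{13},\theta_{23},\delta)$ in the standard
parametrization. The masses are $m_a=|\tilde m_a|$, and the phases of the
$\tilde m_a$ contain the Majorana phases. Define $\hat h=U^ThU$ and
$\lambda=\sqrt{\kappa_\chi}\,U^T\Lambda$. Then eq.~(\ref{mnu}) is equivalent to
\begin{equation}
\kappa_\Delta\hat h_{ab}+\lambda_a\lambda_b=\tilde m_a\delta_{ab}.
\label{diag}
\end{equation}

Assume that the three off-diagonal entries of $\hat h$ are non-zero. The
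off-diagonal equations can then be solved for $\lambda$, as in the classical
one-factor model of statistics. For $\{a,b,c\}=\{1,2,3\}$ the solution, unique
up to a common sign, is
\begin{equation}
\lambda_a=\frac{\sqrt{-\kappa_\Delta\hat h_{12}\hat h_{13}\hat h_{23}}}
{\hat h_{bc}},\qquad
\tilde m_a=\kappa_\Delta k_a,\qquad
k_a\equiv\hat h_{aa}-\frac{\hat h_{ab}\hat h_{ac}}{\hat h_{bc}} .
\label{ka}
\end{equation}
Eliminating $\kappa_\Delta$ leaves the exact sum rule
\begin{equation}
\frac{|k_3|^2-|k_1|^2}{|k_2|^2-|k_1|^2}
=\frac{\Delta m_{31}^2}{\Delta m_{21}^2},\qquad |k_2|>|k_1| .
\label{sumrule}
\end{equation}
This condition is also sufficient. If it holds, we choose $|\kappa_\Delta|$ to
fit $\Delta m_{21}^2$ and take $\lambda$ from eq.~(\ref{ka}), which reproduces
all six oscillation parameters. It is valid for both mass orderings and for any
relative size of the two terms in eq.~(\ref{mnu}).

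To see how the formula of~\cite{AHVV} emerges, let
$\|h\|^2=\sum_{ij}|h_{ij}|^2$ and $\eta=|\kappa_\Delta|\,\|h\|/m_3$, and suppose
$\eta<1$. For $T=\kappa_\Delta\hat h/\tilde m_3$, eq.~(\ref{diag}) implies
$T_{12}(1-T_{33})=-T_{13}T_{23}$. We also have
$\eta^2\ge|T_{33}|^2+4|T_{13}T_{23}|$. With $x=1-|T_{33}|>0$ these give
\[
4|T_{12}|\le2-x-\frac{1-\eta^2}{x}\le2-2\sqrt{1-\eta^2},
\]
and hence
\begin{equation}
\frac{|\hat h_{12}|}{\|h\|}\le\frac{\eta}{2\big(1+\sqrt{1-\eta^2}\big)} .
\label{rem}
\end{equation}
For $\eta\to0$ we obtain $\hat h_{12}=0$, that is,
\begin{equation}
\tan2\theta_{12}=\frac{2\,p_1^Thp_2}{p_2^Thp_2-p_1^Thp_1},
\label{tan}
\end{equation}
where $p_1=(c_{13},-s_{23}s_{13}e^{i\delta},-c_{23}s_{13}e^{i\delta})^T$ and
$p_2=(0,c_{23},-s_{23})^T$. At $\theta_{13}=0$ and $\theta_{23}=\pi/4$ this is
the formula of~\cite{AHVV}, up to the sign convention for $\theta_{12}$.

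The dilepton branching ratios, normalized to unit sum, are
$BR_{ij}=(2-\delta_{ij})|h_{ij}|^2/\|h\|^2$. They fix the lengths of the six
terms in $\hat h_{12}/\|h\|$,
\begin{equation}
L_{ii}=|U_{i1}U_{i2}|\sqrt{BR_{ii}},\qquad
L_{ij}=|U_{i1}U_{j2}+U_{j1}U_{i2}|\sqrt{BR_{ij}/2}\quad(i<j),
\end{equation}
but not their directions. The triangle inequality and eq.~(\ref{rem}) give
\begin{equation}
2\max_{i\le j}L_{ij}-\sum_{i\le j}L_{ij}
\le\frac{\eta}{2\big(1+\sqrt{1-\eta^2}\big)} .
\label{hex}
\end{equation}

For $\eta\to0$ this inequality cannot be improved, apart from the labelling of
the two light states. Indeed, if its left side is not positive, the six lengths
close into a polygon, so there are phases for which $\hat h_{12}=0$. For small
$\kappa_\Delta$, replace this zero by $-\kappa_\Delta\hat h_{13}\hat h_{23}$ and
take $\lambda=(-\kappa_\Delta\hat h_{13},-\kappa_\Delta\hat h_{23},1)$ in
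suitable mass units. Then eq.~(\ref{diag}) holds exactly. As
$\kappa_\Delta\to0$, the branching ratios tend to the prescribed values.

Even signs matter. The example in Fig.~1 of~\cite{AHVV} has
$h_{11}:h_{22}:h_{33}:h_{12}:h_{13}:h_{23}=1:4:4:0:4:1$. At $\theta_{13}=0$ and
$\theta_{23}=\pi/4$, eq.~(\ref{tan}) gives $\sin^2\theta_{12}=1/3$ in the first
octant. Changing signs leaves every dilepton branching ratio intact, but also
produces $0.14$, $0.21$ and $0.50$. Keeping the signs and setting
$s_{13}=\pm0.15$ produces $0.28$ and $0.41$. A reconstruction therefore needs
additional observables.

\subsection{Implications for accelerators}
\label{sec:acc}

Two sets of widths are well known. The six dilepton widths
\begin{equation}
\Gamma(S^{++}\to\ell_i^+\ell_j^+)=\frac{2-\delta_{ij}}{8\pi}\,
c_2^2\,|h_{ij}|^2\,m_{S^{++}}
\label{gll}
\end{equation}
measure the moduli of $h$. The three widths
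\begin{equation}
\Gamma(\chi^0\to\ell_i^-W^+)=C_W|\Lambda_i|^2
\label{gw}
\end{equation}
measure those of $\Lambda$. Here $C_W$ is flavour independent and depends only
on the R-parity conserving gaugino and higgsino parameters~\cite{MRV,Porod}.

The triplet scalars are even under R-parity, so they may be lighter than the
LSP. A large $B_\Delta$, for example, pushes them well below their fermionic
partners. Three more channels are then open:
\begin{equation}
\chi^+\to\ell_i^-S^{++},\qquad\chi^0\to\ell_i^-S^+,\qquad
\chi^+\to\ell_i^+S^{0*} .
\label{modes}
\end{equation}
We have in mind a wino-like LSP. Its charged and neutral states are so nearly
degenerate that both can decay mainly through R-parity violation~\cite{DOP}.

The vertices that contribute to eq.~(\ref{modes}) after one mixing insertion
are
\begin{align}
-\mathcal L\supset{}&h_{ij}\big(\Delta_u^{++}e_ie_j
+\sqrt2\,\Delta_u^+\nu_ie_j\big)
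+e_i\Big[g\,\tilde\nu_i^*\tilde W^+
-\tfrac1{\sqrt2}\,\tilde e_i^*(g\tilde W^3+g'\tilde B)\Big]\nonumber\\
&+\sqrt2\,\tilde\Delta_d^-\big(g\,\Delta_d^{--*}\tilde W^-
-g'\Delta_d^{-*}\tilde B+g\,\Delta_d^{0*}\tilde W^+\big)+\text{h.c.}
\end{align}
Mixing of the triplets with Higgs doublets, higgsinos or gauginos changes lepton
number by two units and is of higher order. Substituting eqs.~(\ref{smix}) and
(\ref{fmix}), we find
\[
-\mathcal L=\big(y_i^{(2)}S^{++}\chi^-+y_i^{(1)}S^+\chi^0
+y_i^{(0)}S^0\chi^+\big)e_i+\text{h.c.},
\]
with
\begin{align}
y^{(2)}&=2c_2\,h\theta^--\sqrt2\,g\,\mathcal U_1s_2\frac{hv}{\mu_\Delta},
\nonumber\\
y^{(1)}&=\sqrt2\,c_1\,h\theta^0+\sqrt2\,g'N_1s_1\frac{hv}{\mu_\Delta}
-\frac{gN_2+g'N_1}{\sqrt2}\,\frac{J_1}{m_{S^+}^2-m_{\tilde e}^2},
\label{y}\\
y^{(0)}&=\sqrt2\,g\mathcal V_1\Big(\frac{J_0}{m_{S^0}^2-m_{\tilde\nu}^2}
-s_0\frac{hv}{\mu_\Delta}\Big).\nonumber
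\end{align}
The nine widths are
\begin{equation}
\Gamma_i^{(q)}=\frac{|y_i^{(q)}|^2\,|m_\chi|}{32\pi}
\Big(1-\frac{m_S^2}{m_\chi^2}\Big)^2,
\label{gs}
\end{equation}
with the masses of the states in each channel. Since
$v=(\Lambda^*-v_d\epsilon^*)/\mu$, every coupling has the form
\begin{equation}
y^{(q)}=h\,(\alpha_q\Lambda^*+\beta_q\epsilon^*).
\label{ab}
\end{equation}
The real numbers $\alpha_q$ and $\beta_q$ are read off from eq.~(\ref{y}) and
do not depend on $h$, $\epsilon_i$ or $B_i$. Each amplitude is a coherent sum
over one row of $h$, which makes it sensitive to phases.

We shall need the three channels to probe different combinations:
\begin{equation}
\alpha_{q'}\beta_q-\alpha_q\beta_{q'}\ne0\qquad(q\ne q').
\label{indep}
\end{equation}
This can be checked in the wino limit
$m_Z\ll M_2,m_S,M_L,|\mu_\Delta|\ll|\mu|$. There $c_q=c$, $s_q=s$ and $J_q=J$
are independent of $q$, and
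\begin{equation}
y^{(2)}=\sqrt2\,g\,h\Big(\frac{c\,\Lambda^*}{\mu M_2}
-\frac{s\,v}{\mu_\Delta}\Big),\qquad
y^{(0)}=\sqrt2\,g\Big(\frac{J}{m_S^2-M_L^2}-\frac{s\,hv}{\mu_\Delta}\Big),
\label{wino}
\end{equation}
while $y^{(1)}=\frac12(y^{(2)}-y^{(0)})$. For $|\mu|\to\infty$ at fixed $v$ and
$\epsilon$, the coupling $y^{(2)}$ becomes a multiple of $hv$, whereas
$y^{(0)}$ keeps a term in $h\epsilon^*$. Thus eq.~(\ref{indep}) holds in this
regime whenever $c\ne0$ and $c\mu_\Delta\ne sM_2$.

The new decays are of the same order in R-parity violation as the standard
ones. In the wino limit $C_W=g^4M_2/(256\pi\mu^2m_W^2)$, so that
\begin{equation}
\frac{\sum_i\Gamma_i^{(2)}}{\sum_i\Gamma(\chi^0\to\ell_i^-W^+)}
=\frac{4(v_u^2+v_d^2)}{|\Lambda|^2}
\Big|h\Big(\frac{c\Lambda^*}{M_2}-\frac{s\mu v}{\mu_\Delta}\Big)\Big|^2
\Big(1-\frac{m_S^2}{M_2^2}\Big)^2 .
\end{equation}
For $s=0$, $|h\Lambda^*|=0.3\,|\Lambda|$ and $M_2=2m_S=2$~TeV, this ratio is
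$3\times10^{-3}$.

\subsection{Reconstruction of the mass matrix}
\label{sec:rec}

We now regard the flavour-blind, R-parity conserving parameters as known. We
assume that they satisfy eq.~(\ref{indep}) and $c_2C_W\ne0$, and that all
$\Lambda_i$ are non-zero. In this subsection the lepton phases are chosen so
that $\Lambda_i>0$. By eq.~(\ref{tadpole}), the ratios
\begin{equation}
\xi_i\equiv\frac{\epsilon_i}{\Lambda_i}
=\Big[v_d+\frac{\mu(\mu v_d-B_iv_u)}{m_{\tilde\nu}^2}\Big]^{-1}
\label{xi}
\end{equation}
are real, and they are distinct when the $B_i$ are. A common phase of $h$ can
be absorbed in the triplet fields, and it cancels in $\kappa_\Delta h$. After
eqs.~(\ref{gll}) and (\ref{gw}) have been used, the unknowns are five phases of
$h$ and the three $\xi_i$. Our main result is the following.

\medskip\noindent
\emph{Let the $B_i$ be distinct. Let $h_{12},h_{13},h_{23}$ be non-zero, with
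no two of them having a real ratio. Then for all $(h_{11},h_{22},h_{33})$
outside a subset of $\mathbb C^3$ of real dimension at most five, the eighteen
widths (\ref{gll}), (\ref{gw}) and (\ref{gs}) determine $h$, $\epsilon_i$ and
$B_i$, and therefore $M_\nu$, uniquely up to field rephasings and complex
conjugation.}
\medskip

We first construct the solution and then show that there is no other.

Define the symmetric matrix $z_{ij}=\Lambda_ih_{ij}\Lambda_j$, whose moduli are
known. For real $t$, define the quadratic polynomials
\begin{equation}
f_i(t)=\Big|\sum_j(\xi_j-t)z_{ij}\Big|^2=|Q_i-tP_i|^2,
\label{f}
\end{equation}
where $P_i=\sum_jz_{ij}$ and $Q_i=\sum_jz_{ij}\xi_j$. By eq.~(\ref{ab}), the
three numbers $|y_i^{(q)}|^2$ are the values of one quadratic form in
$(\alpha,\beta)$ at three pairwise independent points. Lagrange interpolation
to $(\alpha,\beta)=(-t,1)$ expresses $f_i$ through measured rates:
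\begin{equation}
f_i(t)=\Lambda_i^2\sum_q|y_i^{(q)}|^2\prod_{q'\ne q}
\frac{\alpha_{q'}+t\beta_{q'}}{\alpha_{q'}\beta_q-\alpha_q\beta_{q'}} .
\label{interp}
\end{equation}
Setting $t=\xi_l$ removes one term from the sum in eq.~(\ref{f}). For
$\{j,k,l\}=\{1,2,3\}$, the cosine of the relative phase of $h_{ij}$ and
$h_{ik}$ is therefore
\begin{equation}
C_{il}=\frac{f_i(\xi_l)-(\xi_j-\xi_l)^2|z_{ij}|^2-(\xi_k-\xi_l)^2|z_{ik}|^2}
{2(\xi_j-\xi_l)(\xi_k-\xi_l)\,|z_{ij}z_{ik}|} .
\label{cos}
\end{equation}

Three numbers $a,b,c\in[-1,1]$ are the mutual cosines of three directions in a
plane if and only if the Gram determinant $G(a,b,c)=1+2abc-a^2-b^2-c^2$
vanishes. Applying this to each row of $h$, and to the triple
$(h_{12},h_{13},h_{23})$, gives
\begin{equation}
G(C_{i1},C_{i2},C_{i3})=0\quad(i=1,2,3),\qquad G(C_{11},C_{22},C_{33})=0 .
\label{gram}
\end{equation}
These are four algebraic equations for the three $\xi_i$.

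Any solution with distinct $\xi_i$ and all $|C_{il}|\le1$ yields a matrix $h$
that reproduces the widths. The last equation allows the off-diagonal entries to
be placed in the complex plane, and the other three allow each diagonal entry
to be added. At the true $\xi$ this construction is unique. The common phase
makes $h_{12}$ positive, and $C_{11}$ then fixes $h_{13}$ up to complex
conjugation. Each remaining entry, starting with $h_{23}$, has known scalar
products with two linearly independent vectors in the plane, and is therefore
fixed. Finally $\epsilon_i=\xi_i\Lambda_i$ and
$v_i=(\Lambda_i-v_d\epsilon_i)/\mu$, and eqs.~(\ref{vev}) and (\ref{mnu}) give
$M_\nu$.

Recovering a complex vector up to conjugation from the moduli of known real
combinations of its entries is called conjugate phase retrieval~\cite{EL}. Here
the combinations are themselves unknown, so we must still exclude a second
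solution with $\xi'\ne\xi$.

Fix $\xi$ and the off-diagonal entries of $z$. Suppose that a symmetric $z'$
and a real $\xi'\ne\xi$ give the same moduli and the same $f_i$. The entries of
$\xi'$ need not be distinct. We label this competitor by five real parameters
$\pi$, namely $\xi'$ and the two relative phases of $z'_{12},z'_{13},z'_{23}$.
We shall find the values of $z_{ii}$ compatible with a given $\pi$, and then
count dimensions.

Consider the first row and write $z_j=z_{1j}$; the other rows are treated in
the same way. Equality of the polynomials $f_1$ means that the pairs
$(P_1,Q_1)$ and $(P_1',Q_1')$ have equal scalar products. They are thus related
by a rotation or a reflection of the plane. Let $b_j=z'_{1j}$ in the first case
and $b_j=z'^*_{1j}$ in the second. There are eight such choices for the three
rows, and we treat them one at a time. For some $\omega$ with $|\omega|=1$,
\begin{equation}
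\sum_jz_j=\omega\sum_jb_j,\qquad\sum_j\xi_jz_j=\omega\sum_j\xi_j'b_j .
\end{equation}
Introduce $d=\xi_1-\xi_1'$ and $\gamma_j=\xi_j'-\xi_1'$, together with
\begin{align}
\sigma&=z_2+z_3,&\rho&=(\xi_2-\xi_1)z_2+(\xi_3-\xi_1)z_3,\nonumber\\
\sigma'&=b_2+b_3,&\rho'&=\gamma_2b_2+\gamma_3b_3 .
\end{align}
Since $z_3/z_2$ is not real and $\xi_2\ne\xi_3$, the numbers $\sigma$ and $\rho$
are linearly independent over the reals. Eliminating $b_1$ and using
$|b_1|=|z_1|$, we obtain
\begin{equation}
d\,z_1=\omega\rho'-\rho-d\sigma,\qquad
|z_1+\sigma-\omega\sigma'|=|z_1| .
\label{row}
\end{equation}
Let $Z_1(\pi)$ be the set of $z_1$ that satisfy eq.~(\ref{row}) for some
$\omega$. There are two cases.

\smallskip\noindent
(a) $d\ne0$. The first equation puts $Z_1$ on a circle. The second becomes
\[
|\omega(\rho'-d\sigma')-\rho|^2-|\omega\rho'-\rho-d\sigma|^2=0 .
\]
The left side is a constant plus
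$2d\,\re[\omega(\sigma'\rho^*+\rho'\sigma^*)]$. Hence $Z_1$ has at most two
points unless
\begin{equation}
b_2(\rho+\gamma_2\sigma)^*+b_3(\rho+\gamma_3\sigma)^*=0 .
\label{exc}
\end{equation}
Neither bracket can vanish. So eq.~(\ref{exc}) fixes $b_3/b_2$ in terms of
$\xi'$, and it also requires
\begin{equation}
|z_2|^2|\rho+\gamma_2\sigma|^2=|z_3|^2|\rho+\gamma_3\sigma|^2 .
\label{surf}
\end{equation}
This equation for $\xi'$ is not an identity, even on the line $\xi_2'=\xi_2$,
$\xi_3'=\xi_3$. On that line its two sides are quadratic polynomials in
$\xi_1'$ whose minima lie a distance $|\xi_2-\xi_3|$ apart.

\smallskip\noindent
(b) $d=0$. The first equation reads $\omega\rho'=\rho\ne0$. It fixes $\omega$
and requires $|\gamma_2b_2+\gamma_3b_3|=|\rho|$. If $\gamma_2\gamma_3\ne0$,
this leaves at most two values of $b_3/b_2$ for each $\xi'$. If
$\gamma_2\gamma_3=0$, it leaves only finitely many values of $\xi'$. The second
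equation puts $Z_1$ on a straight line unless $\omega\sigma'=\sigma$. That
exception implies $|b_2+b_3|=|\sigma|$, which leaves at most two values of
$b_3/b_2$.

\smallskip
All sets involved are semi-algebraic. For such sets, a family with a base of
dimension at most $r$ and fibres of dimension at most $r'$ has dimension at
most $r+r'$, and projections do not raise the dimension~\cite{BCR}. We apply
this to the family of points $(\pi,z_{11},z_{22},z_{33})$ with
$z_{ii}\in Z_i(\pi)$. Note that fixing the ratio of the off-diagonal entries in
$k$ rows leaves $\max(2-k,0)$ free phases in $\pi$. Note also that at most two
rows can be of type (b), because $\xi'\ne\xi$.

First let $\xi'$ be one of the finitely many special values met in case (b).
If $k$ of the sets $Z_i$ are two-dimensional, then $k\le2$ and at most $2-k$
phases are free. The fibre has dimension at most $3+k$, so the total is at
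most five.

For all other $\xi'$, suppose that $Z_i$ is infinite in exactly $n_a$ rows of
type (a) and $n_b$ rows of type (b). The fibre has dimension at most
$n_a+2n_b$, and each of these rows fixes one ratio up to finitely many choices.
The vector $\xi'$ lies in an affine subspace of dimension $3-n_b$. If
$n_a+n_b\le2$, the total dimension is at most
\[
(3-n_b)+(2-n_a-n_b)+(n_a+2n_b)=5 .
\]
If $n_a+n_b=3$, some row is of type (a). The subspace contains the line on
which eq.~(\ref{surf}) for that row is non-trivial, so $\xi'$ loses one more
dimension. The total is at most
\[
(2-n_b)+(n_a+2n_b)=5 .
\]
The diagonals $(z_{11},z_{22},z_{33})$ that admit a competitor therefore form a
set of dimension at most five. This completes the proof.

The CP-conserving case considered in~\cite{AHVV} lies outside our hypothesis on
the off-diagonal phases, but it has a simpler solution.

\medskip\noindent
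\emph{Let $h$ be real and invertible, with all $P_i\ne0$. Let the three moduli
in each row of $z$ be non-zero and distinct. Then, for any $B_i$, the widths
determine $M_\nu$ uniquely among models with real couplings.}
\medskip

Indeed, the leading coefficient of $f_i$ gives $|z_{i1}+z_{i2}+z_{i3}|$. For
moduli $a>b>c>0$, the four possible values obey
\[
a+b+c>a+b-c>a-b+c>|a-b-c| .
\]
The measured value therefore selects the relative signs in row $i$. Symmetry of
$z$ joins the rows, leaving one irrelevant overall sign. The linear coefficient
of $f_i$ now gives $Q_i$, and $\xi=z^{-1}Q$.

In the complex case, fewer channels would not determine the couplings, since two
channels supply six numbers for eight unknowns. Nor can the three $B_i$ be
equal: then $f_i(t)=(\xi_1-t)^2|P_i|^2$, which gives only three conditions on
five phases. With three channels there are nine numbers for eight unknowns, so
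the collider data must also pass a consistency test.

The inputs are partial widths. The normalization of eq.~(\ref{gll}) could come
from the resonant $e^-e^-$ production discussed in~\cite{AHVV}. A common
unknown factor in the twelve widths (\ref{gw}) and (\ref{gs}) amounts to
rescaling $\epsilon$ at fixed $B_i$. It multiplies $M_\nu$ by a constant and
leaves the angles, phases and mass ratios unchanged.

\section{Summary and Conclusions}
\label{sec:sum}

We have studied how far decay rates determine the neutrino parameters in the
Higgs triplet model with bilinear R-parity violation. The solar angle formula
of~\cite{AHVV} is a limit of the exact sum rule~(\ref{sumrule}). When the
phases of the couplings are unknown, the dilepton branching ratios give the
inequality~(\ref{hex}) in its place. Neutralino and chargino decays to a lepton
and a triplet scalar supply the missing signs and phases. Together with the
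known modes, they generically fix all nine parameters of the neutrino mass
matrix, up to a common sign of the three CP phases. No assumption is needed
about which mechanism dominates, and the R-parity violating soft terms are
outputs of the reconstruction. Because the Lagrangian couplings themselves are
recovered, they can also be inserted in a loop-corrected expression for
$M_\nu$.

The result assumes real soft coefficients, universal $A$ and $M_L$, known
R-parity conserving parameters, and triplet scalars below the LSP. It
establishes uniqueness for exactly known tree-level widths, and we have not
estimated the precision a given collider could reach. The new modes can be
rare, and eq.~(\ref{cos}) amplifies errors when two of the $\xi_i$ are close.
If these modes can be measured, every neutrino oscillation parameter, up to the
sign of $\delta$, becomes a prediction of accelerator data.

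\end{document}
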